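\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\Sph}{\on{Sph}}\nc{\QCoh}{\on{QCoh}}\nc{\ICoh}{\on{IndCoh}}
\nc{\Coh}{\on{Coh}}\nc{\Perf}{\on{Perf}}\nc{\Rep}{\on{Rep}}
\nc{\Ind}{\on{Ind}}\nc{\LS}{\on{LS}}\nc{\Hom}{\on{Hom}}
\nc{\Spec}{\on{Spec}}\nc{\Tot}{\on{Tot}}\nc{\gr}{\on{gr}}
\nc{\LSym}{\on{LSym}}\nc{\colim}{\operatorname*{colim}}
\nc{\DGCat}{\mathsf{DGCat}}\nc{\Mfld}{\mathsf{Mfld}}
\nc{\Disk}{\mathsf{Disk}}\nc{\Cosp}{\mathsf{Cosp}}
\nc{\ind}{\mathsf{ind}}\nc{\oblv}{\mathsf{oblv}}\nc{\ren}{\mathrm{ren}}
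\nc{\II}{\mathbb I}\nc{\HH}{\mathbb H}\nc{\LL}{\mathbb L}
\nc{\RR}{\mathbb R}\nc{\ZZ}{\mathbb Z}\nc{\NN}{\mathbb N}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cD}{\mathcal D}
\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}\nc{\cM}{\mathcal M}
\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cR}{\mathcal R}
\nc{\pt}{\mathrm{pt}}\nc{\hot}{\mathbin{\widehat\otimes}}

\title[The Stokes formula for spherical categories]{The Stokes formula for spherical categories in all dimensions and characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beraldo proved that, in characteristic zero, the topological chiral homology of the spherical category $\Sph_G$ on a Riemann surface $\Sigma$ is $\HH(\LS_G(\Sigma))$. He proposed a Stokes formula for all the higher spherical categories $\Sph(Y,n)$ and all oriented manifolds. We prove this formula, with all its coherences, for every compact topological manifold, oriented or not, and over any commutative ring.

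We then treat the compactly generated spherical category of a split reductive group with integral or modular coefficients. We show that, in every genus, the formula for $\Sigma$ holds if and only if the order of $\pi_1(G)_{\mathrm{tors}}$ is invertible in the ring of coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{The main results}

To a derived algebraic stack $Y$ and an integer $n\ge0$, Beraldo \cite{B1} attaches the $E_{n+1}$-monoidal DG category
$$\Sph(Y,n)=\ICoh_0\big((Y^{S^n})^\wedge_Y\big).$$
For $Y=BG$ and $n=2$, this is the spherical category $\Sph_G$ of geometric Langlands. The main theorem of \cite{B1} is a monoidal equivalence
\begin{equation}\label{eq:B}
\int_\Sigma\Sph_G\simeq\HH(\LS_G(\Sigma)),\qquad \HH(X):=\ICoh_0\big((X\times X)^\wedge_X\big),
\end{equation}
over a field of characteristic zero. Here $\Sigma$ is a closed oriented surface and $\LS_G(\Sigma)=BG^\Sigma$. A formula for general $Y$, $n$ and oriented $M$ appears as \cite[Claim 3.1]{B1}. It is proved there for spheres, tori, pairs of pants and surfaces.

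We prove the general formula, and we determine when characteristic zero can be dropped from \eqref{eq:B}.

\sssec{}
Let $k$ be any commutative ring. The sheaf theory $\ICoh_0$ of \cite{AG,B2} lives in characteristic zero, and we construct a version over $k$ in Section \ref{sec:ring}. For a smooth scheme mapping to $\Spec k$, it gives modules over Grothendieck's ring of differential operators.

\begin{thm}\label{thm:A}
Let $Y$ be a derived algebraic stack over $k$ with affine diagonal and perfect cotangent complex. Let $M$ be a compact topological manifold of dimension $d\le n+1$, possibly with boundary.
\begin{enumerate}
\item If $\QCoh(Y)$ is dualizable, for instance if $Y$ is perfect, there is an $E_{n+1-d}$-monoidal equivalence
\begin{equation}\label{eq:Stokes}
\int_M\Sph(Y,n)\simeq\ICoh_0\Big(\big(Y^{\partial(M\times D^{n+1-d})}\big)^\wedge_{Y^M}\Big).
\end{equation}
These equivalences come from an equivalence of symmetric monoidal functors on the $\infty$-category of $(n+1)$-manifolds and embeddings.
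\item For arbitrary $Y$, the equivalence \eqref{eq:Stokes} holds, functorially in embeddings, provided that $\Sph(Y^r,n)$ is used in place of $\Sph(Y,n)^{\otimes r}$ in the colimit defining the integral.
\end{enumerate}
\end{thm}

\begin{rem}
The proof uses only three formal properties of $\ICoh_0$, listed in Section \ref{sssec:axioms}. So it applies both to our theory and, for perfect $Y$ in characteristic zero, to that of \cite{B2}. In particular it proves \cite[Claim 3.1]{B1}, including the description of the algebra and bimodule structures. For bounded $Y$ and $n\ge1$ we also check that the two theories give the same $\Sph(Y,n)$.
\end{rem}

\sssec{}
Now let $k$ be a regular Noetherian ring of finite dimension, such as $\ZZ$, $\ZZ_\ell$ or a field, and let $G$ be a split reductive group over $k$. Part (2) applies to $BG$. However, $\QCoh(BG)$ need not be compactly generated, and the category of interest in modular representation theory is
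$$\Sph_G^\ren:=\Ind\big(\Coh(\LS_G(S^2))\big).$$
Correspondingly, let $\HH^\ren(\LS_G(\Sigma))$ be the ind-completion of the thick subcategory of $\HH(\LS_G(\Sigma))$ generated by the objects induced from representations of $G$. In characteristic zero the superscripts make no difference.

\begin{thm}\label{thm:B}
Let $\Sigma$ be a closed connected oriented surface, of any genus. The natural monoidal functor
$$\int_\Sigma\Sph_G^\ren\longrightarrow\HH^\ren(\LS_G(\Sigma))$$
is an equivalence if and only if the order of $\pi_1(G)_{\mathrm{tors}}$ is invertible in $k$. When this is so, the renormalized form of \eqref{eq:Stokes} holds for all compact surfaces, and for all compact $3$-manifolds without closed components.
\end{thm}

Thus \eqref{eq:B} holds over $\ZZ$ for $GL_r$ and for every simply connected group. It fails in every genus for $PGL_p$ in characteristic $p$.

\begin{rem}
The functor always sends compact generators to compact generators. So what fails is full faithfulness on compact objects, and ind-completing a larger subcategory of $\HH$ would not help. We do not treat $\Sph_G^\ren$ on closed $3$-manifolds outside characteristic zero. For those we only have Theorem \ref{thm:A}(2).
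\end{rem}

\ssec{Relation to earlier work}

\sssec{}
The formula $\int_M\QCoh(Y)\simeq\QCoh(Y^M)$ for perfect stacks is due to Ben-Zvi, Francis and Nadler \cite{BFN}. The idea of first gluing over $\QCoh$ and then using descent in the second variable comes from Beraldo's excision theorem \cite[Section 4]{B1}. He suggests that handle decompositions and the methods of \cite{AF} might yield his claim. Our addition is a functor on \emph{pairs} of open sets. It makes both steps coherent, and it allows cutting along closed sets of any codimension. Related computations are in \cite{HL}, for Hecke categories, and in \cite{FGK}, for principal parts on mapping stacks in characteristic zero.

\sssec{}
The description of crystals by filtered modules with induced associated graded is adapted from To\"en and Vezzosi \cite{TV1}. For infinitesimal filtrations in arbitrary characteristic, see \cite{TV2,Mao,Fu,An}. The condition on $\pi_1(G)$, and its role for $\Perf(G/G)$, come from Fargues and Scholze \cite[Section VIII.5]{FS}. Their generation theorem is an essential input for Theorem \ref{thm:B}.

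\ssec{Structure of the paper}
Section \ref{sec:back} fixes notation and lists the properties of $\ICoh_0$ that we need. Section \ref{sec:ring} establishes them over any ring. Theorem \ref{thm:A} is proved in Section \ref{sec:stokes} and Theorem \ref{thm:B} in Section \ref{sec:modular}.

\section{Notation and background}\label{sec:back}

\ssec{Categories and stacks}

\sssec{}
Rings are animated commutative $k$-algebras, and $\LSym^j$ is the derived symmetric power. Stacks are derived and algebraic over $k$, with affine diagonal and perfect cotangent complex. This class is closed under finite limits, so it contains $Y^T$ for each finite space $T$. If $S\to T$ is surjective on $\pi_0$, then $Y^T\to Y^S$ is affine. ``Bounded'' means eventually coconnective.

\sssec{}
Let $\DGCat$ be the $\infty$-category of presentable stable $k$-linear $\infty$-categories and continuous functors. We call a functor $\alpha$ \emph{affine} if its right adjoint $\alpha^R$ is continuous and conservative. When we say that an adjoint commutes with some functor, we mean that the Beck--Chevalley map is invertible.

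\begin{lem}\label{lem:affine}
\begin{enumerate}
\item Let $\theta\alpha\simeq\alpha'\eta$ be a commutative square in $\DGCat$, with $\alpha,\alpha'$ affine and $\eta\alpha^R\to\alpha'^R\theta$ invertible. If $\eta$ is an equivalence, so is $\theta$.
\item Let $\alpha:\cA\to\cB$ be a map of $J^\triangleright$-diagrams. Assume that its components are affine and that their right adjoints commute with the transition functors. If $\cA$ is a colimit diagram, so is $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $\Hom(\alpha a,b)\simeq\Hom(\theta\alpha a,\theta b)$. The objects $\alpha a$ generate the source of $\theta$ and their images generate the target, so $\theta$ is an equivalence.

In (2) we have an adjunction of $J$-diagrams, hence an adjunction in $\DGCat$ between their colimits. The functor $\colim\alpha_j$ is affine because its image generates. Now apply (1). Its Beck--Chevalley condition can be checked on the images of the $\cB_j$, where it holds by assumption.
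\end{proof}

\ssec{Topology}

\sssec{}
Put $m=n+1$. Let $\Mfld$ be the $\infty$-category of interiors of compact topological $m$-manifolds, with open embeddings as morphisms \cite{AF}. Let $\Disk\subset\Mfld$ consist of the finite disjoint unions of copies of $\RR^m$. For a functor $\cA:\Disk\to\DGCat$, its topological chiral homology $M\mapsto\int_M\cA$ is its left Kan extension to $\Mfld$. This is symmetric monoidal if $\cA$ is.

For compact $M$ of dimension $d$, the integral over $M$ means the integral over the interior of $M\times D^{m-d}$. A smooth structure or an orientation on $M$ does not change the indexing category $\Disk_{/M}$.

\sssec{}
Let $(U_a)$ be a poset-indexed diagram of open subsets of $M$, all lying in $\Mfld$. We call it a \emph{Weiss diagram} if $\{a: x\subset U_a\}$ is weakly contractible for each finite subset $x\subset M$.

\begin{lem}\label{lem:weiss}
Let $H$ be a functor on $\Mfld$ left Kan extended from $\Disk$, or a functor on finite spaces left Kan extended from finite sets. Then $\colim_aH(U_a)\simeq H(M)$ for every Weiss diagram.
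\end{lem}

\begin{proof}
By the coend formula for Kan extensions, it suffices to treat $U\mapsto U^r$ and $U\mapsto\on{Emb}(\sqcup_r\RR^m,U)$. The Seifert--van Kampen theorem \cite[A.3.1]{HA} handles $U^r$ and the configuration space $\on{Conf}_r(U)$. The space $\on{Emb}(\sqcup_r\RR^m,U)$ is the homotopy pullback of $\on{Emb}(\sqcup_r\RR^m,M)$ along $\on{Conf}_r(U)\to\on{Conf}_r(M)$, and colimits of spaces are universal.
\end{proof}

\ssec{Compatible cospans}

\sssec{}
Let $\Cosp$ be the $\infty$-category whose objects are maps $S\to T$ of finite spaces and whose morphisms are the compatible cospans of \cite{B1}:
$$(S_1\to T_1)\longrightarrow(S'\to T_2)\longleftarrow(S_2\to T_2).$$
Here the left square is cocartesian and the right one is the identity on $T_2$. Disjoint union makes $\Cosp$ symmetric monoidal.

\sssec{}\label{sssec:axioms}
Fix $Y$ and write $\II(S\to T)=\ICoh_0((Y^S)^\wedge_{Y^T})$. We need the following properties.
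\begin{itemize}
\item[(P1)] $\II$ is a lax symmetric monoidal functor $\Cosp\to\DGCat$. On the identity maps $T\to T$ it restricts to $T\mapsto\QCoh(Y^T)$. The two legs of a cospan act by functors called \emph{pullback} and \emph{induction}.
\item[(P2)] Induction $\ind:\QCoh(Y^T)\to\II(S\to T)$ is affine. Its right adjoint $\oblv$ commutes with pullbacks and with exterior products.
\item[(P3)] Given $S\to S'\to T$, let $S'^\bullet$ be the \v Cech conerve of $S\to S'$. Then induction gives an equivalence $|\II(S'^\bullet\to T)|\simeq\II(S\to T)$.
\end{itemize}
For perfect $Y$ in characteristic zero, these are the functoriality, monadicity, base change and descent properties of the theory of \cite{B2}, as used in \cite[Sections 2 and 4]{B1}.

\section{$\ICoh_0$ over an arbitrary ring}\label{sec:ring}

\ssec{Filtered thickenings}

\sssec{}
Filtrations are decreasing and indexed by $\ZZ$. For a filtered module $E$, put $F^j(E(r))=F^{j-r}E$. A plain module $V$ is filtered by $F^jV=V$ for $j\le0$ and $F^jV=0$ for $j>0$. \emph{Filtered rings} are obtained by animating the category of polynomial rings on finitely many variables of weights $\ge0$. As usual, we bound the cardinality of rings so that the limits below are small.

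The functor $A\mapsto(F^0A\to\gr^0A)$, from filtered rings to surjections of rings, has a left adjoint, the \emph{adic filtration} \cite{Mao}. It is the animation of the rule that sends $k[x,y]\to k[x]$ to $k[x,y]$, with the variables $y$ in weight one. Its value on $B\to C$ has $F^0=B$ and
\begin{equation}\label{eq:adic}
\gr^j=\LSym^j_C(\LL_{C/B}[-1]).
\end{equation}
It commutes with base change in $B$.

\sssec{}
For a filtered ring $A$, let $Q(A)$ be the category of complete filtered $A$-modules $E$ for which
\begin{equation}\label{eq:const}
\gr^0E\otimes_{\gr^0A}\gr A\longrightarrow\gr E
\end{equation}
is invertible. With completed tensor product and completed base change, $Q$ is a functor to commutative algebras in $\DGCat$. For a plain ring $B$, we have $Q(B)=\QCoh(\Spec B)$.

\begin{lem}\label{lem:descent}
If $A\to A'$ is an isomorphism on $\gr^0$, with \v Cech conerve $A'^\bullet$, then $Q(A)\simeq\Tot Q(A'^\bullet)$.
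\end{lem}

\begin{proof}
Consider first the category $\cM(A)$ of all complete modules with $\gr^j=0$ for $j<0$. Let $I$ be the fiber of $A\to A'$. The fiber of $E\to\Tot_q(E\hot A'^\bullet)$ is $E\hot I^{\otimes(q+1)}$, whose associated graded lies in weights $>q$. Since $\gr$ is conservative and commutes with limits, $\cM(A)\to\Tot\cM(A'^\bullet)$ is fully faithful.

Base change along an isomorphism on $\gr^0$ does not change the lowest nonzero graded piece of a module. Hence the lowest graded piece of a nonzero $E^\bullet\in\Tot\cM(A'^\bullet)$ is a constant cosimplicial object, and $\Tot E^\bullet\neq0$. So the right adjoint is conservative, and $\cM(A)\simeq\Tot\cM(A'^\bullet)$.

The same remark on lowest pieces, applied to the cone of \eqref{eq:const}, shows that $E$ lies in $Q(A)$ if and only if $E\hot A'$ lies in $Q(A')$.
\end{proof}

\sssec{}
Extend $Q$ by limits to presheaves on the opposite of the category of filtered rings. The maps of Lemma \ref{lem:descent} are stable under base change and composition. They generate a topology for which $Q$ is a sheaf, so $Q$ turns colimits of sheaves into limits. (We do not hypercomplete.)

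For a map of stacks $X\to Z$, define a presheaf $\{X/Z\}$ and a category by
$$\{X/Z\}(A)=X(\gr^0A)\times_{Z(\gr^0A)}Z(F^0A),\qquad \ICoh_0(Z^\wedge_X):=Q(\{X/Z\}).$$
The following facts are immediate.
\begin{itemize}
\item $\{X/Z\}$ commutes with limits of arrows, and $Q(\{X/X\})=\QCoh(X)$.
\item The map $\{X/X\}\to\{X/Z\}$ is a cover, since every $A$-point lifts over $\gr^0A$.
\item For a closed embedding of affine schemes, $\{X/Z\}$ is represented by the adic filtration.
\end{itemize}

\ssec{Induction}

\begin{lem}\label{lem:left}
Let $B$ be a ring and $R$ a filtered $B$-algebra, with $\gr^0R=B$ and each $\gr^jR$ perfect over $B$. Let $A$ be any filtered $B$-algebra. Then $g^*:Q(A)\to Q(A\otimes_BR)$ has a left adjoint $g_\sharp$, which is $Q(A)$-linear and commutes with base change in $A$. Moreover, $g_\sharp E$ has a natural exhaustive increasing filtration with quotients
$$s^*E\otimes_B(\gr^jR)^\vee,\qquad j\ge0,$$
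where $s^*$ is base change along $R\to B$.
\end{lem}

\begin{proof}
For a filtered $R$-module $P$, consider the functor on $Q(A)$ given by
$$V\mapsto\Hom_{A\otimes_BR}(E,V\hot_BP).$$
For $P=B(r)$ with $r\ge0$, it equals $\Hom_A(s^*E,V(r))$. By \eqref{eq:const}, the complex of maps from $s^*E$ to the cone of $V(r)\to V(r+1)$ is $\Hom_{\gr^0A}(\gr^0s^*E,\gr^{-r-1}V)=0$. So the functor is corepresented by $s^*E$ for every $r\ge0$.

It is therefore corepresentable, say by $\Lambda_PE$, for every $P$ in the thick subcategory generated by these $B(r)$. Let $\phi$ be base change in $A$, or tensoring with an object of $Q(A)$. The canonical map $\Lambda_P\phi E\to\phi\Lambda_PE$ is invertible for $P=B(r)$, hence for all such $P$.

This applies to the truncations $R/F^r$, which are finite extensions of the modules $(\gr^jR)(j)$. We have $g^*V=\lim_rV\hot_BR/F^r$, as one sees on associated gradeds. Hence $g_\sharp E=\colim_r\Lambda_{R/F^r}E$ has all the stated properties.
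\end{proof}

\begin{prop}\label{prop:left}
Let $X\to Z'\to Z$ be maps of stacks, and let $g:\{X/Z'\}\to\{X/Z\}$ be the induced map. Then $g^*$ has a left adjoint $g_\sharp$, which satisfies the projection formula and commutes with arbitrary base change.
\end{prop}

\begin{proof}
Left adjoints compatible with base change pass to limits \cite[4.7.4.18]{HA}. So it suffices to treat the base changes of $g$ to the points $\Spec A$ in a covering sieve. We take the points that factor through $\{S/S\}$ for some $S=\Spec B\to X$.

The base change of $g$ to $\{S/S\}$ is $\{S/W\}$, where $W=S\times_ZZ'$ is a stack over $S$ with a section. The \v Cech nerve of the cover $\{S/S\}\to\{S/W\}$ has terms $\{S/W_q\}$, with $W_q=S\times_W\cdots\times_WS$. Each $W_q$ is affine, and $S\to W_q$ is a section with perfect cotangent complex. Derived symmetric powers of connective perfect modules are perfect \cite[25.2.5]{SAG}. By \eqref{eq:adic}, $\{S/W_q\}$ is thus represented by a filtered $B$-algebra $R^q$ as in Lemma \ref{lem:left}.

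Over $\Spec A$, the functor $g^*$ is now $Q(A)\to\Tot Q(A\otimes_BR^\bullet)$. Its left adjoint is $(E^q)\mapsto\colim_qg_{q\sharp}E^q$. This is linear and commutes with base change because each $g_{q\sharp}$ does.
\end{proof}

\begin{cor}\label{cor:P}
Properties \textup{(P1)--(P3)} hold for every stack $Y$ over $k$.
\end{cor}

\begin{proof}
We use the following extension theorem \cite[Theorem B]{CLL}, which in this case goes back to Macpherson. Let $\mathcal C$ have finite limits, and fix a left cancellable wide subcategory stable under base change. Suppose that a functor $\mathcal C^{\mathrm{op}}\to\on{CAlg}(\DGCat)$ sends its arrows to functors with left adjoints satisfying base change and the projection formula. Then the functor extends canonically to a lax symmetric monoidal functor on correspondences, with pushforward given by these left adjoints.

Apply this to the functor $(S\to T)\mapsto Q(\{Y^T/Y^S\})$ and to the morphisms that are invertible on $T$. Its hypotheses hold by Proposition \ref{prop:left}, and we get (P1). The maps $g$ are covers, which gives (P3) and the conservativity in (P2). Finally, $\oblv$ is itself a symmetric monoidal pullback functor, which gives the rest of (P2).
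\end{proof}

\begin{cor}\label{cor:PBW}
If $X\to Z$ is affine, the functor $\cD=\oblv\circ\ind$ on $\QCoh(X)$ has an exhaustive filtration $\cD_{\le j}$, natural in $Z$, with quotients $(\LSym^j\LL_{X/Z})^\vee\otimes-$.
\end{cor}

\begin{proof}
By base change, $\cD=p_{1\sharp}p_2^*$ for the two projections $\{X/X\times_ZX\}\to\{X/X\}$. Over each affine scheme mapping to $X$, the map $p_1$ is represented by a filtered algebra $R$ with $\gr^jR=\LSym^j\LL_{X/Z}$. The filtrations of Lemma \ref{lem:left} commute with base change, so they glue. They are natural in $R$, hence in $Z$.
\end{proof}

For $X$ a smooth scheme and $Z=\Spec k$, this is the order filtration on Grothendieck's differential operators.

\ssec{Comparison with ind-coherent sheaves}

In this subsection, which serves only to identify our spherical categories with the usual ones, $k$ is regular Noetherian of finite dimension and stacks are of finite presentation. We use three standard properties of $\ICoh$ with $!$-pullbacks; see \cite{Ga,GR}, and \cite{Zhu} for the theory over a regular base.
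\begin{itemize}
\item The natural symmetric monoidal functor $\Upsilon:\QCoh\to\ICoh$ is fully faithful on bounded stacks.
\item $\ICoh(W)$ is the limit of the values of $\ICoh$ on the Postnikov truncations of $W$.
\item For a closed embedding $X\to Z$, $\ICoh$ satisfies descent along $X\to Z^\wedge_X$.
\end{itemize}

\begin{prop}\label{prop:compare}
For a closed embedding $X\to Z$ with $X$ bounded, there is a natural symmetric monoidal equivalence
$$Q(\{X/Z\})\simeq\ICoh(Z^\wedge_X)\times_{\ICoh(X)}\QCoh(X).$$
\end{prop}

\begin{proof}
Let $X_\bullet$ be the \v Cech nerve of $X\to Z$. Let $R^q$ be the sheaf of filtered rings on $X_q$ given by the adic filtration along the diagonal, and put $X_{q,r}=\Spec(F^0R^q/F^rR^q)$. The diagonal is split and is an isomorphism on classical truncations. So, locally, $\cO_{X_q}$ is a sifted colimit of free augmented $\cO_X$-algebras on $1$-connective modules. Therefore $F^rR^q$ is $r$-connective, and $\ICoh(X_q)=\lim_r\ICoh(X_{q,r})$.

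Consider the maps of cosimplicial categories
$$Q(R^\bullet)\to\lim_rQ(R^\bullet/F^r)\leftarrow\lim_r\QCoh(X_{\bullet,r})\xrightarrow{\ \Upsilon\ }\ICoh(X_\bullet).$$
All three are termwise fully faithful. For the first, $E=\lim_rE\hot R^q/F^r$. For the second, if $A$ has a finite filtration, then $N\otimes_{F^0A}A$ is complete with $F^0=N$. For the third, $\cO_{X_{q,r}}$ is perfect over $\cO_X$, hence bounded. In degree zero, the first two maps are equivalences and the third is $\Upsilon_X$. Taking totalizations proves the assertion.
\end{proof}

\sssec{}\label{sssec:same}
The right side is the definition of $\ICoh_0$ in \cite{AG}. For bounded $Y$, the proposition applies to all arrows $Y^{\pi_0S}\to Y^S$, as these are sections of affine maps. In both theories, induction is left adjoint to pullback. When $n\ge1$, only such arrows enter the structure of $\Sph(Y,n)$ as a functor on $\Disk$, described next. So the two structures agree.

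\section{The Stokes formula}\label{sec:stokes}

\ssec{A functor on pairs of open sets}

\sssec{}
For an open subset $U$ of a locally compact Hausdorff space $V$, consider the pro-space
$$C(U,V)=\{V\smallsetminus K\}_{K\subset U\text{ compact}}.$$
If $U,V\in\Mfld$, collars show that it is equivalent to a finite space. We have $C(\emptyset,V)=V$. If $V$ is the interior of the compact manifold $\overline V$, then $C(V,V)\simeq\partial\overline V$.

Open covers by two sets give the pushout formulas
\begin{align}
C(U,V')&\simeq C(U,V)\sqcup_{C(U',V)}C(U',V') &&(U\subset U'\subset V\subset V'),\label{eq:po1}\\
C(U\cap U',V)&\simeq C(U,V)\sqcup_{C(U\cup U',V)}C(U',V) &&(U,U'\subset V).\label{eq:po2}
\end{align}
For the second, note that the sets $K\cap K'$ and $K\cup K'$ are cofinal among the compact subsets of $U\cap U'$ and $U\cup U'$.

\sssec{}
To an inclusion of pairs $(U\subset V)\le(U'\subset V')$ we attach the cospan
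$$C(U,V)\to C(U,V')\leftarrow C(U',V')\qquad\text{over}\qquad V\to V'=V'.$$
By \eqref{eq:po1}, it is a compatible cospan. A chain of pairs $(U_i\subset V_i)$ gives the diagram of arrows $C(U_i,V_j)\to V_j$ for $i\le j$. Again by \eqref{eq:po1}, this diagram is a simplex of $\Cosp$. Hence
$$\Phi(U,V):=\II(C(U,V)\to V)$$
is a functor on the poset of pairs. It acts by induction in $U$ and by pullback in $V$, and $\Phi(\emptyset,V)=\QCoh(Y^V)$. We put $\Phi(M):=\Phi(M,M)$.

\sssec{}
The assignment $M\mapsto\Phi(M)$ extends to the $\infty$-category $\Mfld$. Indeed, a $(p,q)$-simplex of the bisimplicial nerve of $\Mfld$ is a chain of open embeddings $M_0\times\Delta^q\to\dots\to M_p\times\Delta^q$ over $\Delta^q$. Send it to the diagram
$$C(M_i\times\Delta^q,M_j\times\Delta^q)\to M_j\times\Delta^q,\qquad i\le j.$$
This is strictly functorial in $[p]$ and $[q]$, since maps of simplices are proper. By isotopy extension \cite{EK}, the operators in $q$ act by equivalences. We obtain a map of Segal spaces, that is, a functor $\Mfld\to\Cosp$. The construction commutes with disjoint unions, so $\Phi$ is lax symmetric monoidal.

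\sssec{}\label{sssec:kunneth}
On $r$ disks, $\Phi$ takes the value $\Sph(Y^r,n)$. Embeddings of disks act by pull-push along their complements, which is the definition of the $E_{n+1}$-structure of $\Sph(Y,n)$.

If $\QCoh(Y)$ is dualizable, then $\QCoh(Y)^{\otimes r}\simeq\QCoh(Y^r)$, because tensoring with a dualizable category commutes with limits. By (P2) and Lemma \ref{lem:affine}(1), $\Phi|_\Disk$ is then symmetric monoidal.

In all cases, we write $L(M)=\int_M\Phi|_\Disk$. There is a natural map $L\to\Phi$, which is monoidal when $\Phi|_\Disk$ is symmetric monoidal. We call $M$ \emph{good} if $L(M)\to\Phi(M)$ is an equivalence.

\ssec{The gluing step}

Let $\cP$ be the poset of nonempty finite subsets of $\NN$, ordered by reverse inclusion. It is weakly contractible. Let $K_s$, for $s\in\NN$, be pairwise disjoint closed subsets of $M\in\Mfld$. For each $s$, let $K_{s,t}$, for $t\in\NN$, be pairwise disjoint closed subsets of $K_s$. For $I,J\in\cP$, put
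$$U_I=M\smallsetminus\bigcup_{s\in I}K_s\quad\subset\quad V_{I,J}=M\smallsetminus\bigcup_{s\in I,\,t\in J}K_{s,t}.$$

\begin{prop}\label{prop:glue}
If all $U_I$ and $V_{I,J}$ lie in $\Mfld$ and are good, then $M$ is good.
\end{prop}

\begin{proof}
Both $(U_I)_I$ and, for fixed $I$, $(V_{I,J})_J$ are Weiss diagrams.

\smallskip
\emph{Step 1: $\colim_J\Phi(U_I,V_{I,J})\simeq\Phi(U_I,M)$.} By Lemma \ref{lem:weiss} and Lemma \ref{lem:qcoh} below, this holds with $\emptyset$ in place of $U_I$. By (P2), Lemma \ref{lem:affine}(2) applies to $\Phi(\emptyset,-)\to\Phi(U_I,-)$.

\smallskip
\emph{Step 2: $\colim_I\Phi(U_I,M)\simeq\Phi(M)$.} Let $\cE$ be the $\infty$-category of factorizations $C(M,M)\to C\to M$ with $C$ finite, and let $\amalg$ be its coproduct. By \eqref{eq:po2},
$$C(U_I,M)=\amalg_{s\in I}C_s,\qquad C_s:=C(U_{\{s\}},M).$$
Let $H(C)=\II(C\to M)$, a functor on $\cE^{\mathrm{op}}$. By (P3), $H(C)=|H(C\amalg M^{\amalg(\bullet+1)})|$, naturally in $C$. So it suffices to show that, for $C'=M^{\amalg(q+1)}$,
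$$\colim_IH\big(C'\amalg(\amalg_{s\in I}C_s)\big)\simeq H(C').$$
This holds for every functor on $\cE^{\mathrm{op}}$, because it holds for the representable functors $\on{Maps}(-,C)$. Indeed, each $C_s$ maps to $C'$. So if $\on{Maps}(C',C)$ is nonempty, all the spaces $\on{Maps}(C_s,C)$ are nonempty. Then $\colim_I\prod_{s\in I}\on{Maps}(C_s,C)$ is an infinite join of nonempty spaces, hence contractible.

\smallskip
\emph{Step 3.} Taking colimits over $\cP\times\cP$, we get functors
$$\colim\Phi(U_I,U_I)\xrightarrow{\ a\ }\colim\Phi(U_I,V_{I,J})\xrightarrow{\ b\ }\colim\Phi(V_{I,J},V_{I,J})\xrightarrow{\ c\ }\Phi(M).$$
By hypothesis, $ba$ is the map $\colim L(U_I)\to\colim L(V_{I,J})$. By Lemma \ref{lem:weiss}, both sides map to $L(M)$ by equivalences, so $ba$ is an equivalence. The composite $cb$ factors through $\colim\Phi(U_I,M)$, and it is an equivalence by Steps 1 and 2. Hence $b$ has a left and a right inverse, so $a$, $b$ and $c$ are equivalences. Their composite is $L(M)\to\Phi(M)$.
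\end{proof}

For perfect $Y$, the next lemma is in \cite{BFN}. The general case is a standard Beck--Chevalley argument.

\begin{lem}\label{lem:qcoh}
The functor $T\mapsto\QCoh(Y^T)$ on finite spaces is left Kan extended from finite sets.
\end{lem}

\begin{proof}
A finite complex of dimension $d>0$ is a homotopy pushout $T=T_1\sqcup_BT_2$ of complexes of smaller dimension. So $T=|T_1\sqcup B^{\sqcup\bullet}\sqcup T_2|$. The Kan extension preserves geometric realizations, since $T\mapsto T^r$ does. By induction on $d$, it suffices to prove that
$$\QCoh(Y^T)\simeq|\QCoh(X^\bullet)|,\qquad X^q=Y^{T_1}\times(Y^B)^q\times Y^{T_2}.$$
Equivalently, pushforward along the maps $a_q:Y^T\to X^q$ should identify $\QCoh(Y^T)$ with the limit of the $\QCoh(X^q)$ under pushforwards.

This functor is conservative because $a_0$ is affine. Its left adjoint is $(E_q)\mapsto\colim a_q^*E_q$, and we check that the unit is invertible. Let $v:X^0\to X^{q+1}$ be given by the vertex $0$. The fiber product of $v$ with the affine map $d^0:X^q\to X^{q+1}$ is $Y^T$. Base change gives
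$$a_{0*}a_q^*E_q\simeq v^*d^0_*E_q\simeq v^*E_{q+1}.$$
The simplicial object $v^*E_{\bullet+1}$ is split, with augmentation $E_0$. So the unit $E_0\to a_{0*}\colim a_q^*E_q$ is invertible, and this suffices.
\end{proof}

\ssec{Proof of Theorem \ref{thm:A}}

\sssec{}\label{sssec:handles}
Suppose first that $M$ is the interior of a compact handlebody. We attach the $0$-handles first and the others in any order. Let $h_i$ be the number of $i$-handles. We show that $M$ is good by lexicographic induction on $(h_m,\dots,h_1)$. If this vector is zero, then $M\in\Disk$.

Otherwise, the last handle is $D^i\times D^{m-i}$ with $i\ge1$. Choose disjoint closed round balls $B_s$ in the interior of $D^i$, and disjoint closed round balls $B_{s,t}$ in the interior of $B_s$. Let $K_s$ and $K_{s,t}$ be the intersections with $M$ of their products with $D^{m-i}$.

The complement of $r$ open balls in $D^i$ is obtained from a collar of $\partial D^i$ by attaching $r-1$ handles of index $i-1$. So each $U_I$ and $V_{I,J}$ is the interior of a handlebody in which our $i$-handle has been replaced by $(i-1)$-handles. These are good by induction, and Proposition \ref{prop:glue} applies.

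\sssec{}
This covers all smooth manifolds, and all topological manifolds with $m\ne4$, since these admit handle decompositions \cite{KS,FQ}.

Let $m=4$. If $M$ has no compact component, it is smoothable \cite[Section 8.2]{FQ}. Let $K\subset M$ be the complement of an open collar of the end. It lies in the interior $M'$ of a compact smooth submanifold. The composite $\mathring K\subset M'\subset M$ is an equivalence in $\Mfld$. So $M$ is a retract of $M'$, and it is good.

Compact components are removed one at a time by Proposition \ref{prop:glue}, with $K_s$ and $K_{s,t}$ round balls in a chart.

\sssec{}
Thus $L\simeq\Phi$ on $\Mfld$. Evaluating on the interior of $M\times D^{m-d}$ and using Section \ref{sssec:kunneth}, we obtain both parts of the theorem. \qed

\begin{rem}
The algebra and iterated bimodule structures of the spherical field theory are induced by embeddings. So they are all given by pull-push along the spaces $C(U,V)$. For example, let $B\subset\partial M$ be a boundary component and $D=D^{m-d}$. The action of $\int_B\Sph(Y,n)$ comes from a collar of $B$, for which
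$$C(U,V)\simeq\partial(M\times D)\sqcup_{B\times D}(B\times S^{m-d}).$$
This is the cospan of \cite[Claim 3.1]{B1}. For closed $M$ of dimension $n$, the monoidal structure is convolution on $\HH(Y^M)$.
\end{rem}

\section{Integral and modular coefficients}\label{sec:modular}

From now on, $k$ is regular Noetherian of finite dimension, $G$ is split reductive and $Y=BG$. Let $\widetilde G$ be the simply connected cover of the derived group. Let $N$ be the order of $\mu=\ker(\widetilde G\to G)$, which is the order of $\pi_1(G)_{\mathrm{tors}}$.

\ssec{The renormalized categories}

\sssec{}
For a finite space $T$, let $\Perf^\natural(T)\subset\Perf(\LS_G(T))$ be the thick tensor subcategory generated by the pullbacks of $\Perf(BG)$ along the points of $T$. It is closed under duals. Put
$$\cR(T)=\Ind\Perf^\natural(T),\qquad\Rep_G=\cR(\pt).$$
As $k$ has finite global dimension, the K\"unneth formula gives $\cR(T)=\Rep_G^{\otimes T}$ for finite sets $T$.

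Call an object of $\cR(T)$ \emph{tame} if it is a filtered colimit of objects of $\Perf^\natural(T)$ whose cohomology is uniformly bounded below. Derived global sections commute with such colimits. So the continuous functor $\rho:\cR(T)\to\QCoh(\LS_G(T))$ induces an isomorphism on maps into any tame object.

\sssec{}
Call $S\to T$ \emph{small} if it is surjective on $\pi_0$ and $T$ is equivalent to a complex of dimension $\le2$. Then $\LS_G(T)$ is quasi-smooth, hence bounded. Let $\II^\ren(S\to T)$ be the ind-completion of the thick subcategory of $\II(S\to T)$ generated by $\ind(\Perf^\natural(T))$.

These subcategories are preserved by pullback, induction and exterior products. So $\II^\ren$ inherits the functoriality of $\II$ on small arrows, and $\II^\ren(T\to T)=\cR(T)$. In particular, $\Phi^\ren(U,V)$ is defined for $3$-manifolds $V$ without compact components.

By definition, $\Phi^\ren(\Sigma\times\RR)=\HH^\ren(\LS_G(\Sigma))$. The classical truncation of $\LS_G(S^2)$ is the regular stack $BG$, so $\Coh(\LS_G(S^2))$ is generated by pushforwards from $\Perf(BG)$. Section \ref{sssec:same} then gives $\Phi^\ren(\RR^3)=\Sph_G^\ren$, with its $E_3$-structure.

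\begin{lem}\label{lem:ren}
For small $S\to T$, the functor $\ind:\cR(T)\to\II^\ren(S\to T)$ is affine. Its monad $\cD^\ren$ sends $P\in\Perf^\natural(T)$ to $\colim_j\cD_{\le j}P$, computed in $\cR(T)$. Its right adjoint commutes with pullbacks and exterior products.
\end{lem}

\begin{proof}
The first assertion holds by construction. The space $T$ is obtained from $S$ by attaching cells of dimensions $d\ge1$. So the relative cotangent complex $\LL$ of $\LS_G(T)\to\LS_G(S)$ is a finite extension of pullbacks of the connective complexes $\mathfrak g^*[d-1]$. The symmetric powers of an extension are filtered by tensor products of symmetric powers \cite[25.2.5]{SAG}. Hence $\LSym^j\LL$ is connective and lies in $\Perf^\natural(T)$.

By Corollary \ref{cor:PBW}, $\cD_{\le j}P$ lies in $\Perf^\natural(T)$. Its graded pieces are tensor products of the bounded complex $P$ with duals of connective perfect complexes. So $\colim_j\cD_{\le j}P$ is tame, and it represents the functor
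$$P'\mapsto\Hom(P',\cD P)=\Hom(\ind P',\ind P).$$
This identifies $\cD^\ren P$, and shows that $\rho$ intertwines the two versions of $\oblv$.

For the same reason, pullbacks and exterior products of these ind-objects are tame. So, on the generators $\ind P$, the Beck--Chevalley maps are maps between tame objects. They become invertible under $\rho$ by (P2), hence they are invertible.
\end{proof}

By Lemma \ref{lem:affine}(1), $\Phi^\ren|_\Disk$ is symmetric monoidal. The functor of Theorem \ref{thm:B} is the canonical map $\int_M\Sph^\ren_G\to\Phi^\ren(M)$ for $M=\Sigma\times\RR$.

\ssec{Integrating $\Rep_G$}

For a finite space $T$, let $\int_T\Rep_G$ be the colimit of the constant $T$-diagram in commutative algebras in $\DGCat$. As a functor to $\DGCat$, it is left Kan extended from finite sets. There is a natural symmetric monoidal functor
$$\gamma_T:\int_T\Rep_G\to\cR(T).$$
Let $e:BG\to G/G=\LS_G(S^1)$ be the unit, and let $\delta=e_*\cO$, a perfect complex.

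\begin{prop}\label{prop:rep}
Let $\Sigma$ be a closed connected oriented surface. The following are equivalent:
\begin{enumerate}
\item[(a)] $N$ is invertible in $k$;
\item[(b)] $\delta\in\Perf^\natural(S^1)$;
\item[(c)] $\gamma_T$ is an equivalence for every finite complex of dimension $\le2$;
\item[(d)] $\gamma_\Sigma$ is an equivalence.
\end{enumerate}
\end{prop}

We use two known results.
\begin{itemize}
\item Over an algebraically closed field in which $N$ is invertible, $\Perf(G/G)$ is generated by $\Perf(BG)$ under cones and retracts \cite[Section VIII.5]{FS}.
\item Over $\ZZ$ or a field, $\Perf(BG)$ is generated by the dual Weyl modules. This is the usual induction on highest weights; see \cite{Ja}.
\end{itemize}
Over a field, the equivalence of (a) and (b) should be credited to \cite{FS}. We include an argument for (b)$\Rightarrow$(a) for completeness.

\sssec{Proof of \textup{(a)}$\Rightarrow$\textup{(b)}}\label{sssec:ab}
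By base change, we may take $k=\ZZ[1/N]$. We show that $\Perf^\natural(S^1)$ is then all of $\Perf(G/G)$. Let $E\in\Ind\Perf(G/G)$ be right orthogonal to $\Perf^\natural(S^1)$, and let $\kappa$ be an algebraically closed field over $k$. Since $\kappa$ has finite Tor-dimension,
$$\Hom(P,E)\otimes_k\kappa\simeq\Hom(P_\kappa,E_\kappa)\qquad\text{for }P\in\Perf(G/G).$$
Taking for $P$ the dual Weyl modules, we get $E_\kappa=0$ from the two results above. So $\Hom(P,E)\otimes_k\kappa=0$ for all $P$ and $\kappa$. Hence $E=0$.

\sssec{Proof of \textup{(b)}$\Rightarrow$\textup{(a)}}
If (a) fails, we may assume by base change that $k$ is an algebraically closed field of characteristic $p\mid N$. Let $G'$ be the product of $\widetilde G$ with the maximal central torus of $G$. The kernel $\mu'$ of the isogeny $G'\to G$ contains $\mu$. Choose $z\in\on{Lie}\mu$ and a character $\chi$ of $\mu'$ with $d\chi(z)\neq0$.

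In Chevalley generators of $\on{Lie}\widetilde G$, write $z=\sum c_ih_i$, and put
$$x=\sum_{c_i\ne0}e_i,\qquad y=\sum c_if_i,\qquad\text{so that }[x,y]=z.$$
As $z$ is central, $(c_i)$ restricts, on each connected component of its support, to a null vector of the Cartan matrix modulo $p$ with no zero entry. Only type $A_{p-1}$ has such a vector. Indeed, in type $A$ the null vectors satisfy $c_i=ic_1$. For $E_6$ and $p=3$, they vanish at the branch node. In the remaining singular cases $p=2$, and they vanish at the neighbour of some end node. Thus $x$ is nilpotent in a product of copies of $\mathfrak{sl}_p$, and $x^{[p]}=0$.

Let $V$ be a finite-dimensional $G'$-module on which $\mu'$ acts by $\chi$. If $xv=0$, then
$$x^{p-1}y^{p-1}v=(p-1)!\,d\chi(z)^{p-1}v.$$
So all Jordan blocks of $x$ have size $p$, and $V$ is free over the Hopf algebra $k[x]/x^p$.

The $\chi$-isotypic part of $\cO(G')$ is the space of sections over $G$ of an equivariant line bundle $\mathcal L$. As a $G'\times G'$-module, it has composition factors $V\boxtimes W$ with $V$ as above. So it is free over $k[x]/x^p$ for the conjugation action. It follows that $\Gamma(G,P\otimes\mathcal L)$ has finite projective dimension over $k[x]/x^p$ for each $P\in\Perf^\natural(S^1)$. But $\Gamma(G,\delta\otimes\mathcal L)$ is one-dimensional, so (b) fails.

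\sssec{Attaching a cell}\label{sssec:cell}
Let $T=T'\sqcup_{S^{d-1}}\pt$ with $d\in\{1,2\}$, and assume that $\gamma_{T'}$ and $\gamma_{S^{d-1}}$ are equivalences. Consider the maps
$$f:\LS_G(T')\to\LS_G(S^{d-1}),\qquad i:BG\to\LS_G(S^{d-1}).$$
Let $A\in\cR(S^{d-1})$ represent $\Hom(-,i_*\cO)$ on compact objects.

The functor $i^*:\cR(S^{d-1})\to\Rep_G$ is symmetric monoidal, its source and target are rigid, and its image generates. So $\Rep_G$ is the category of $A$-modules in $\cR(S^{d-1})$ \cite[Proposition 5.29]{MNN}. Therefore $\int_T\Rep_G$ is the category of $f^*A$-modules in $\cR(T')$.

The functor $\gamma_T$ sends the free modules on $\Perf^\natural(T')$ to compact generators. We compute maps between their images by base change along the affine map $i$. It follows that $\gamma_T$ is an equivalence if and only if
\begin{equation}\label{eq:cell}
\Hom_{\cR(T')}(P,f^*A)\longrightarrow\Hom_{\QCoh(\LS_G(T'))}(P,f^*i_*\cO)
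\end{equation}
is invertible for all $P\in\Perf^\natural(T')$.

Take $d=1$ and $T'$ a graph. Then $i_*\cO$ is the $G\times G$-module $\cO(G)$. Over $\ZZ$, it is a union of lattices. These lie in $\Perf^\natural(S^0)$, because dual Weyl modules for $G\times G$ are exterior products. After base change to $k$, the object $A$ is the colimit of these vector bundles in $\cR(S^0)$. So $f^*A$ is tame and \eqref{eq:cell} is invertible. Hence $\gamma_T$ is an equivalence for all finite graphs, with no condition on $N$.

\sssec{Proof of \textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(d)}}
For $d=2$, condition (b) says that $A$ is the compact object $\delta$. Then \eqref{eq:cell} is invertible by the definition of $\cR(T')$. Induction on the number of $2$-cells gives (c), and (d) is a special case.

\sssec{Proof of \textup{(d)}$\Rightarrow$\textup{(b)}}
Write $\Sigma$ as a bouquet $T'$ of $2g$ circles with one $2$-cell attached. The map $f:G^{2g}/G\to G/G$ is the product of commutators, so it factors through $\pi:\widetilde G/G\to G/G$.

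We claim that $f^*\delta\in\Perf^\natural(T')$ for any $k$. It suffices to work over $\ZZ$. By Section \ref{sssec:ab} for $\widetilde G$, the category $\Perf(\widetilde G/\widetilde G)$ is generated by representations. It splits according to the characters of the diagonalizable center of $\widetilde G$. So its factor $\Perf(\widetilde G/G_{\mathrm{ad}})$ is generated by representations of $G_{\mathrm{ad}}$. Since $\pi^*\delta$ is pulled back from $\widetilde G/G_{\mathrm{ad}}$, the claim follows.

There is a canonical map $A\to\delta$ in $\Ind\Perf(G/G)$. By the claim, $f^*A\to f^*\delta$ is a map in $\cR(T')$. By (d) and \eqref{eq:cell}, it is invertible. Restricting to the trivial local system, we get $e^*A\simeq e^*\delta$ in $\Rep_G$.

Duality for the regular embedding $e$ gives
$$\Hom(\delta,E)\simeq\Hom(\cO,e^*E\otimes\det\mathfrak g[-\dim G]),$$
naturally in $E\in\Perf(G/G)$, and hence in $E\in\Ind\Perf(G/G)$. So the identity of $\delta$ lifts to $A$. As $\delta$ is compact, it is a retract of an object of $\Perf^\natural(S^1)$. This proves Proposition \ref{prop:rep}. \qed

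\ssec{Proof of Theorem \ref{thm:B}}

\sssec{Sufficiency}
Assume that $N$ is invertible. We prove that $\int_M\Sph_G^\ren\simeq\Phi^\ren(M)$ for every $3$-manifold $M\in\Mfld$ without compact components. This includes the product of any surface with $\RR$.

The induction of Section \ref{sssec:handles} stays within this class, so we only need Proposition \ref{prop:glue} for $\Phi^\ren$. Step 3 is unchanged. Step 1 holds with Proposition \ref{prop:rep}(c) and Lemma \ref{lem:ren} in place of Lemma \ref{lem:qcoh} and (P2). Step 2 needs a different argument, since descent need not survive ind-completion.

\sssec{}
Let $\cD_I$ be the monad on $\cR(M)$ whose category of modules is $\Phi^\ren(U_I,M)$. We allow $I=\emptyset$, with $U_\emptyset=M$. We claim that, for all $a\ge0$,
\begin{equation}\label{eq:powers}
\colim_{I\in\cP}\cD_I^{\circ a}\simeq\cD_\emptyset^{\circ a}
\end{equation}
as endofunctors.

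Let $\LL_I$ be the cotangent complex of $\LS_G(M)$ over $\LS_G(C(U_I,M))$. By Lemma \ref{lem:ren} and Corollary \ref{cor:PBW}, $\cD_I^{\circ a}$ has an exhaustive $\NN^a$-filtration, natural in $I$. Its quotients are given by tensoring with the duals of
$$\Psi_I=\LSym^{j_1}\LL_I\otimes\dots\otimes\LSym^{j_a}\LL_I.$$
Fix a finite set $I_0\subset\NN$. By \eqref{eq:po2}, $(\LL_I)_{I\subset I_0}$ is a strongly cocartesian cube of connective complexes. So the total cofiber of $(\Psi_I)_{I\subset I_0}$ is filtered by tensor products of symmetric powers of $\LL_\emptyset$ and of the cofibers $\LL_{\{s\}}/\LL_\emptyset$. These products have total degree $j_1+\dots+j_a$, and every $s\in I_0$ occurs in them with positive degree.

The total cofiber therefore vanishes once $|I_0|>j_1+\dots+j_a$. For such $I_0$, we get $\colim_{\emptyset\ne I\subset I_0}\Psi_I^\vee\simeq\Psi_\emptyset^\vee$. This is a finite colimit in $\Perf^\natural(M)$, so it holds in $\cR(M)$. Passing to the colimit over $I_0$ proves \eqref{eq:powers}.

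\sssec{}
Let $\cF(E)=\bigoplus_aE^{\circ a}$ be the free monad on a continuous endofunctor $E$. Each $\cF^q(\cD_I)$ is a direct sum of powers of $\cD_I$, so $\colim_I\cF^q(\cD_I)\simeq\cF^q(\cD_\emptyset)$ by \eqref{eq:powers}. The bar resolution $\cD_I=|\cF^{\bullet+1}(\cD_I)|$ then shows that $\cD_\emptyset$ is the colimit of the $\cD_I$ as \emph{monads}.

Since $\cP$ is weakly contractible, a module over this colimit is a compatible family of $\cD_I$-modules. Thus $\Phi^\ren(M)$ is the limit of the $\Phi^\ren(U_I,M)$ under restriction. Equivalently, it is their colimit under induction. This is Step 2, and sufficiency follows.

\sssec{Necessity}
Put $\overline\RR=(-\infty,\infty]$. Let $W$ range over $\Sigma$ and the finite disjoint unions of open disks in $\Sigma$. For $W\subset W'$, we have $C(W\times\overline\RR,W'\times\overline\RR)\simeq W'$. The construction on pairs therefore gives functors, natural in $W$,
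$$\Phi^\ren(\emptyset,W\times\overline\RR)\to\Phi^\ren(W\times\RR,W\times\overline\RR)\to\Phi^\ren(W\times\overline\RR,W\times\overline\RR).$$
The outer terms are $\cR(W)$, the composite is an equivalence, and the middle term is $\Phi^\ren(W\times\RR)$. So the diagram $W\mapsto\cR(W)$ is a retract of the diagram $W\mapsto\Phi^\ren(W\times\RR)$.

As $W$ ranges over the unions of disks, the sets $W\times\RR$ form a Weiss diagram in $\Sigma\times\RR$. By Lemma \ref{lem:weiss}, $\gamma_\Sigma$ is then a retract of the functor $\int_\Sigma\Sph_G^\ren\to\HH^\ren(\LS_G(\Sigma))$. If the latter is an equivalence, so is $\gamma_\Sigma$, and $N$ is invertible by Proposition \ref{prop:rep}. \qed

\end{document}
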